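\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\W{{\mathbb W}}
\def\sss{{\mathbb S}}
\def\Aut{{\rm Aut}}
\def\Per{{\rm Per}}
\def\tr{{\rm tr}}
\def\lcm{{\rm lcm}}
\def\qqq{\,,\quad\forall}

\begin{document}

\title{Periodic points and the Witt ring of $\sss$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Connes and C.~Consani proved that the global Witt ring $\W_0(\sss)$ of the simplest $\Gamma$-ring is the Galois invariant part of $\Z[\Q/\Z]$. We give a simpler, self-contained proof. To each periodic point of an endomorphism we attach an idempotent of the BC-system, and we check directly that the sum of these idempotents is the universal additive invariant. The ring isomorphism is obtained without Fourier transform, eigenvalues or M\"obius inversion. The trace formula and the action of Frobenius and Verschiebung are then read off one point at a time.
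\end{abstract}

\maketitle

\section{Introduction}

The idea that finite sets behave like vector spaces over a ``field with one element'' $\F_1$ goes back to J.~Tits \cite{Tits}. It invites one to repeat the constructions of linear algebra with self-maps of finite pointed sets in place of matrices. One such construction is G.~Almkvist's Grothendieck ring of endomorphisms \cite{Al}. In \cite{CC}, A.~Connes and C.~Consani adapted it to the $\Gamma$-ring $\sss$, their model of $\F_1$. They found that the resulting ring $\W_0(\sss)$ is a part of the integral Bost--Connes (BC) system \cite{BC,CCM}. Their result (\cite{CC}, Theorems 1.1 and 2.3) is the following; the notation is recalled in Section \ref{sectwitt}.

\begin{thm}[Connes--Consani]\label{main}
Let $G=\Aut(\Q/\Z)=\hat\Z^\times$. There is a canonical ring isomorphism $\W_0(\sss)\simeq\Z[\Q/\Z]^G$. It sends the class of an endomorphism $(E,T)$ to the only element $\tau(E,T)$ of $\Z[\Q/\Z]$ whose Fourier transform satisfies
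\begin{equation}\label{trace}
\widehat{\tau(E,T)}(n)=\tr\big(T^n_{\vert T^\infty(E(1_+))}\big)\qqq n\in\hat\Z .
\end{equation}
\end{thm}

The proof in \cite{CC} passes through the Fourier transform. It obtains the multiplicativity of $\tau$ by embedding the group ring in $C(\hat\Z)$. It proves injectivity by recovering the cycles of a permutation from its traces, by M\"obius inversion, and surjectivity by a second inversion applied to a known set of generators of $\Z[\Q/\Z]^G$. The sequel \cite{CC2}, which treats the algebraic closure of $\sss$, constructs $\tau$ from eigenvalues after an extension of scalars, and appeals to the earlier argument for injectivity. One can also start from the isomorphism between the Burnside ring and the rational representation ring of a finite cyclic group (see \cite{Luck}, \S1.7), but that statement already contains the substance of the theorem.

In the present paper we start instead from the formula
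\begin{equation}\label{tauintro}
\tau(E,T)=\sum_{x\ \text{periodic}}\pi_{k(x)},
\end{equation}
where $k(x)$ is the period of $x$ and $\pi_k$ is the average of the subgroup of order $k$ of $\Q/\Z$. Two observations then suffice. First, the period of a pair of points and the product of two averages are both given by the least common multiple, so that $\tau$ is multiplicative. Second, the values of $\tau$ on cycles become, in suitable coordinates, monic polynomials, one in each degree. They therefore form a basis, and this is the universal property. Separate proofs of injectivity and surjectivity are no longer needed, and the Fourier transform is used only for the clause \eqref{trace} that mentions it.

The ingredients are classical. The $\pi_k$ are the standard idempotents of the BC-system, and their product rule appears, with the proof given below, in \cite{CCM}, Proposition 2.1. The elements $k\pi_k$ are the divisors $\Lambda_k$ of J.~Milnor and P.~Orlik \cite{MO}. Their product rule, and the expansion of cyclotomic divisors in terms of them by M\"obius inversion, are set out in \cite{HZ}, \S2. The ring spanned by cycles is studied in \cite{MR,DS}, and counting points by their exact period is the idea behind the aperiodic rings of \cite{VW}. The use of a triangular system goes back to Burnside's table of marks \cite{Bu}. Our contribution is only to arrange these ideas, by means of \eqref{tauintro}, into a shorter proof. None of the cited results is assumed.

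In \S\ref{sectinv} we recall the definition of $\W_0(\sss)$, and in \S\ref{sectpi} we prove the one lemma that is needed. Theorem \ref{main} is proved in \S\ref{secttau}. In \S\ref{sectbc}, which is not needed for that proof, we apply \eqref{tauintro} to the Frobenius and Verschiebung maps.

\section{The ring $\W_0(\sss)$ and periodic points}\label{sectwitt}

An $\sss$-module is a pointed functor from the category of the pointed sets $k_+=\{0,\ldots,k\}$ to pointed sets, and morphisms are natural transformations. The ring $\W_0(\sss)$ is built from the modules $E=\sss[X]$ given by $E(k_+)=X\wedge k_+$, where $X=E(1_+)$ is a finite pointed set.

Naturality for the map $1_+\to k_+$, $1\mapsto j$, shows that a morphism $T$ between such modules satisfies $T(x\wedge j)=T(x)\wedge j$. Thus morphisms $\sss[X]\to\sss[Y]$ are the same as pointed maps $X\to Y$. Images and joins correspond to those of pointed sets. So do smash products, since $\sss$ is the unit for $\wedge$ and $\wedge$ distributes over joins. From now on we write $(X,T)$ for $(E,T)$. We let $\N=\{1,2,\ldots\}$.

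\subsection{Additive invariants}\label{sectinv}

The following is Definition 2.2 of \cite{CC}, for this class of modules.

\begin{defn}\label{definv}
An \emph{additive invariant} is a map $\chi$ from isomorphism classes of pairs $(X,T)$ to an abelian group $A$, such that
\[
\chi(X,T)=\chi(T(X),T),\qquad \chi(X\vee Y,T\vee S)=\chi(X,T)+\chi(Y,S).
\]
It is \emph{universal} if every additive invariant is equal to $h\circ\chi$ for a unique group homomorphism $h$ defined on $A$. The ring $\W_0(\sss)$ is the target of the universal invariant, with the product induced by $(X\wedge Y,T\wedge S)$.
\end{defn}

We call $x\in X$ \emph{periodic} if $x\neq *$ and $T^k x=x$ for some $k\in\N$. The least such $k$ is the period $k(x)$, and $\Per(T)$ is the set of periodic points. The \emph{cycle} $C(k)$ is the map $x\mapsto x+1$ of $\Z/k\Z$, with a base point added.

The sets $T^j(X)$ decrease to a set $T^\infty(X)$, which they reach after finitely many steps. On this set $T$ is surjective, hence is a permutation, hence is a join of cycles $C(k_1),\ldots,C(k_r)$. Periodic points lie in every $T^j(X)$, so $T^\infty(X)=\Per(T)\cup\{*\}$. The two conditions of Definition \ref{definv} give, for every additive invariant,
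\begin{equation}\label{cycles}
\chi(X,T)=\chi(C(k_1))+\cdots+\chi(C(k_r)).
\end{equation}
This includes the case $r=0$, because $\{*\}\vee\{*\}=\{*\}$.

\subsection{The idempotents $\pi_k$}\label{sectpi}

Let $e(\gamma)$, $\gamma\in\Q/\Z$, be the canonical basis of the group ring. For $k\in\N$, let $U_k=\frac1k\Z/\Z$ be the $k$-torsion subgroup of $\Q/\Z$, and set
\[
\pi_k:=\frac1k\sum_{\gamma\in U_k}e(\gamma)\in\Q[\Q/\Z].
\]

\begin{lem}\label{lempi}
$(i)$ One has $\pi_a\pi_b=\pi_{\lcm(a,b)}$ for all $a,b\in\N$.

$(ii)$ The elements $k\pi_k$, $k\in\N$, form a basis of the abelian group $\Z[\Q/\Z]^G$.
\end{lem}

\begin{proof}
$(i)$ By B\'ezout's identity, addition is a surjective homomorphism $U_a\times U_b\to U_{\lcm(a,b)}$. Its fibers all have the same size, so it carries the average to the average.

$(ii)$ Each $k\pi_k$ is integral, and it is invariant because $G$ preserves $U_k$. A reduced fraction $a/d\in\Q/\Z$ is the image of $1/d$ under an element of $G$: multiply by $a$ on the $p$-primary components with $p\mid d$, and leave the other components fixed. An invariant element is therefore determined by its coefficients at the points $1/d$. In other words, the additive map
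\[
P:\Z[\Q/\Z]^G\to\Z[t],\qquad \sum_\gamma c_\gamma\, e(\gamma)\mapsto\sum_{d\in\N}c_{1/d}\,t^{d-1}
\]
is injective. The polynomial $P(k\pi_k)=\sum_{d\mid k}t^{d-1}$ is monic of degree $k-1$, and monic polynomials, one in each degree, form a basis of $\Z[t]$. Hence $P$ is an isomorphism and the $k\pi_k$ form a basis.
\end{proof}

\subsection{The universal invariant $\tau$}\label{secttau}

We first fix the notation of \eqref{trace}. The Fourier transform is the linear map given by $\widehat{e(\gamma)}(n)=\exp(2\pi i n\gamma)$, for $n\in\hat\Z={\rm End}(\Q/\Z)$. The $n$-th power of a permutation of order $N$ is defined using the residue of $n$ modulo $N$. The symbol $\tr$ counts the fixed points other than $*$.

The next statement is Theorem \ref{main}, with the isomorphism made explicit.

\begin{thm}\label{thmtau}
Let
\begin{equation}\label{tau}
\tau(X,T):=\sum_{x\in\Per(T)}\pi_{k(x)}.
\end{equation}

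$(i)$ The map $\tau$ takes its values in $\Z[\Q/\Z]^G$ and, with this target, it is the universal additive invariant.

$(ii)$ One has $\tau(X\wedge Y,T\wedge S)=\tau(X,T)\,\tau(Y,S)$. Thus $\tau$ identifies the rings $\W_0(\sss)$ and $\Z[\Q/\Z]^G$.

$(iii)$ The element $\tau(X,T)$ satisfies \eqref{trace}, and no other element of $\Z[\Q/\Z]$ does.
\end{thm}

\begin{proof}
$(i)$ Restriction to $T(X)$ changes neither the periodic points nor their periods, and $\Per(T\vee S)$ is the disjoint union of $\Per(T)$ and $\Per(S)$. So $\tau$ is an additive invariant. Since $\tau(C(k))=k\pi_k$, its values lie in $\Z[\Q/\Z]^G$ by \eqref{cycles}.

Let $\chi$ be any additive invariant. By \eqref{cycles}, a homomorphism $h$ on $\Z[\Q/\Z]^G$ satisfies $h\circ\tau=\chi$ if and only if $h(k\pi_k)=\chi(C(k))$ for all $k$. By Lemma \ref{lempi} $(ii)$ there is exactly one such $h$.

$(ii)$ For $x\neq *$ and $y\neq *$, the point $x\wedge y$ is fixed by $(T\wedge S)^m$ if and only if $T^mx=x$ and $S^my=y$. Hence $\Per(T\wedge S)=\Per(T)\times\Per(S)$, and $x\wedge y$ has period $\lcm(k(x),k(y))$. By Lemma \ref{lempi} $(i)$,
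\[
\tau(X\wedge Y,T\wedge S)=\sum_{x,y}\pi_{k(x)}\pi_{k(y)}=\tau(X,T)\,\tau(Y,S).
\]
The unit $C(1)$ is sent to $e(0)=1$.

$(iii)$ Let $x$ be a point of period $k$, and let $n\in\hat\Z$. The $k$-th root of unity $\zeta=\exp(2\pi i n/k)$ equals $1$ if and only if $n\in k\hat\Z$, that is, if and only if $T^nx=x$. So $\widehat{\pi_k}(n)=\frac1k(1+\zeta+\cdots+\zeta^{k-1})$ is $1$ when $T^n$ fixes $x$, and $0$ otherwise. Summing over $x\in\Per(T)=T^\infty(X)\setminus\{*\}$ gives \eqref{trace}.

Finally, any element of $\Z[\Q/\Z]$ can be written as $f=\sum_{j=0}^{N-1}c_j\,e(j/N)$ for some $N$. If $\hat f=0$, the polynomial $\sum c_jt^j$, of degree less than $N$, vanishes at all $N$-th roots of unity, so $f=0$. This proves uniqueness.
\end{proof}

\begin{rem}
The proof did not assume that a universal invariant exists, or that the smash product passes to $\W_0(\sss)$. Both facts are contained in $(i)$ and $(ii)$. Moreover, Lemma \ref{lempi} asks for nothing beyond the theorem: its first part is multiplicativity for two cycles, and its second part is equivalent, by \eqref{cycles}, to universality.
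\end{rem}

\subsection{Frobenius, Verschiebung and the BC-system}\label{sectbc}

For $n\in\N$, the Frobenius map is $F_n(X,T)=(X,T^n)$. The Verschiebung $V_n(X,T)$ acts on the join of $n$ copies of $X$ by $(x,j)\mapsto(x,j+1)$ for $j<n$, and by $(x,n)\mapsto(Tx,1)$. The corresponding operators of the integral BC-system are the linear maps
\[
\sigma_n(e(\gamma))=e(n\gamma),\qquad \tilde\rho_n(e(\gamma))=\sum_{n\gamma'=\gamma}e(\gamma').
\]
The following compatibility is derived in \cite{CC} from the Fourier transform. It can also be checked on each term of \eqref{tau}.

\begin{prop}\label{propfv}
For all $n\in\N$ one has $\tau\circ F_n=\sigma_n\circ\tau$ and $\tau\circ V_n=\tilde\rho_n\circ\tau$.
\end{prop}

\begin{proof}
The maps $T$ and $T^n$ have the same periodic points, and a point of period $k$ for $T$ has period $k'=k/\gcd(k,n)$ for $T^n$. Multiplication by $n$ maps $U_k$ onto $U_{k'}$, so $\sigma_n(\pi_k)=\pi_{k'}$. This gives the first equality.

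The map $V_n(X,T)$ permutes the $n$ copies of $X$ cyclically, and its $n$-th power is $T$ on each copy. So each point of period $k$ for $T$ yields $n$ points of period $nk$, and there are no other periodic points. The inverse image of $U_k$ under multiplication by $n$ is $U_{nk}$, so $\tilde\rho_n(\pi_k)=n\,\pi_{nk}$. This gives the second equality.
\end{proof}

In particular $F_n$ and $V_n$ are well defined on $\W_0(\sss)$, where they become the restrictions of $\sigma_n$ and $\tilde\rho_n$ to $\Z[\Q/\Z]^G$. The $\sigma_n$ are the Adams operations of the standard $\lambda$-ring structure of $\Z[\Q/\Z]$, which $G$ preserves. Thus $\tau$ identifies $\W_0(\sss)$ with a $\lambda$-subring of $\Z[\Q/\Z]$ whose Adams operations are the Frobenius maps $F_n$.

\end{document}
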